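\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\one}{\mathbf 1}
\newcommand{\Tr}{\operatorname{Tr}}
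\newcommand{\mo}{m^{\mathrm{out}}}
\newcommand{\mi}{m^{\mathrm{in}}}

\title{Monotonicity of the Binding Energy for Weakly\\ Interacting Bosons in the Thermodynamic Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $N$ bosons on a three-dimensional torus of side $L$, with a weak repulsive pair interaction of finite range. In a range of high densities, we prove that the ground state energy is strictly convex in $N$, with second difference at least of order $L^{-3}$. The coupling and the density stay fixed while $L$ is arbitrarily large. Thus the binding energy increases with every added particle. As a consequence, the infinite gas has finite and positive compressibility at zero temperature, and no first-order transition in this range.
\end{abstract}

\section{Introduction and Main Results}

Let $\Lambda=(\R/L\Z)^3$ with $L\in\N$. The Hamiltonian of $N$ bosons in $\Lambda$ is
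\begin{equation}
H(N)=-\sum_{i=1}^N\Delta_i+\lambda\sum_{1\le i<j\le N}v(x_i-x_j)\qquad\text{on }L^2_{\mathrm{sym}}(\Lambda^N).
\end{equation}
We write $E(N)$ for its lowest eigenvalue and
\begin{equation}
\Delta E(N)=E(N)-E(N-1)
\end{equation}
for the binding energy, with $\lambda$ and $L$ held fixed. In a repulsive gas, each particle should cost more than the previous one. In other words, $E(N)$ should be convex. For atoms this is a well-known conjecture, see \cite{Nam22}. It does not follow from repulsion alone, as the Coulomb counterexample in \cite{DLN} shows.

For bosons, precise results are available in the mean-field limit, where $L$ is fixed, $\lambda\sim N^{-1}$ and $\hat v\ge0$. Building on the justification of Bogoliubov theory in \cite{Sei}, Nam \cite{Nam} determined $\Delta E(N)$ up to $o(N^{-1})$. His formula implies convexity for large $N$. Bo\ss mann, Leopold, Mitrouskas and Petrat \cite{BLMP} expanded $\Delta E(N)$ to all orders, also in traps. Bogoliubov theory has been extended to volumes that grow like a small power of the density \cite{DN}.

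Here we remove the restriction on the volume. The energy is then of order $L^3$, and we need the sign of a second difference of order $L^{-3}$. Energy asymptotics such as \cite{FS} have errors proportional to the volume. The limiting energy density
\begin{equation}
e(\rho)=\lim_{L\to\infty,\ N/L^3\to\rho}L^{-3}E(N)
\end{equation}
is convex for general reasons \cite{Rue}, but it could have affine pieces, that is, first-order transitions. An asymptotic expansion cannot exclude a transition smaller than its error term. Condensation in the thermodynamic limit has recently been established for dilute gases \cite{O1,O2}. To our knowledge, however, neither convexity of $E(N)$ uniformly in the volume nor strict convexity of $e$ was known for a continuum Bose gas with a finite-range pair interaction in three dimensions.

\begin{assumption}\label{ass}
The potential $v\in C^2(\R^3)$ is even, nonnegative and supported in the unit ball, and $v(0)>0$.
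\end{assumption}

No sign condition on $\hat v$ is imposed. Our main result is the following.

\begin{theorem}\label{main}
Let Assumption~\ref{ass} hold. There is $g_0>0$ such that for every $g_1\in(0,g_0)$ there are $\lambda_0,c_*>0$ with the following property. If
\[
0<\lambda\le\lambda_0,\qquad L\ge\lambda^{-1},\qquad g_1\le\lambda N/L^3\le g_0,
\]
then
\begin{equation}\label{eq:main}
\Delta E(N+1)-\Delta E(N)=E(N+1)-2E(N)+E(N-1)\ \ge\ \frac{c_*\lambda}{L^3}.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
For fixed $\lambda\le\lambda_0$, the function $e$ is continuously differentiable on $(g_1/\lambda,g_0/\lambda)$. For $\rho<\rho'$ in this interval,
\begin{equation}
c_*\lambda(\rho'-\rho)\le e'(\rho')-e'(\rho)\le C\lambda(\rho'-\rho).
\end{equation}
Moreover, $\Delta E(N)\to e'(\rho)$ whenever $L\to\infty$ and $N/L^3\to\rho$.
\end{corollary}

Both statements are deduced in Section~\ref{sec:end} from Propositions~\ref{start} and~\ref{step}.

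\begin{remark}
Bogoliubov theory predicts $\lambda\hat v(0)/L^3$ for the second difference. By Corollary~\ref{cor}, the order in \eqref{eq:main} is optimal. We do not identify the sharp constant. Our regime is the mean-field regime with the volume sent to infinity first: many particles lie within the range of $v$, and the healing length exceeds this range. The dilute limit and hard cores are not covered.
\end{remark}

\begin{remark}
The proof does not use condensation or an expansion around Bogoliubov theory. We superpose the world lines of two gases and forget which gas each line belongs to. The difference of the two particle currents is then a divergence-free field with an even weight. This weight is strictly log-concave away from sparse defects, and we remove the defects scale by scale. An even log-concave weight favors zero total current, hence equal particle numbers.

Several ingredients have well-known precedents. Duplicated systems go back to Ginibre \cite{Gin}, and Sheffield \cite{She} used them to prove strict convexity of surface tensions. We also use Nummelin's splitting \cite{Num}, links of Fortuin--Kasteleyn type \cite{ES}, multiscale isolation of bad regions as in \cite{FrS}, and Widman's hole-filling argument \cite{Wid}. For non-convex lattice gradient models, strict convexity was proved by renormalization in \cite{AKM}, and mixtures of log-concave measures appear in \cite{BS,BCS}.
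\end{remark}

Section~\ref{sec:lines} sets up the world-line representation and proves a priori estimates. Section~\ref{sec:convex} derives a convex model with defects, and Section~\ref{sec:defects} removes them.

\medskip\noindent\textbf{Conventions.} We may assume $v\le1$ and $g_0\le1$. We set
\[
\rho=N/L^3,\quad g=\lambda\rho,\quad \xi=g^{-1/2},\quad \tau=\lceil 1/g\rceil,\quad \beta=N^3,\quad \theta_0=(\log\rho)^{10^4},\quad b=\lceil\theta_0^6\rceil .
\]
Note that $L\ge\rho$. Constants $c,C$ depend only on $v$, while $c',C'$ may also depend on $g_1$. We first take $g_0$ small and then $\rho$ large. All terms $o(1)$ refer to $\rho\to\infty$ and are uniform in $L$.

\section{The World Lines of Two Gases}\label{sec:lines}

\subsection{The Representation}

Let $\T=(\Z/L\Z)^3\times\Z/\beta\Z$. A \emph{site} $x=(z,t)$ represents the unit cell centered at $z$ during the time $[t,t+1]$. With the unit vectors $\mathbf e_j$ of $\Z^3$, put
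\[
e_0=(0,1),\qquad e_j=(\mathbf e_j,1)\quad(j=1,2,3),\qquad e_4=2e_0 .
\]
The pairs $(x,x+e_j)$ are \emph{edges}, and those with $j\le3$ are \emph{lattice edges}. Since $e_0,\dots,e_3$ is a basis of $\Z^4$, the latter form a hypercubic lattice. Distances, cubes and plaquettes in $\T$ refer to this lattice.

A \emph{step} is a path $[t,t+1]\to\Lambda$. By the Feynman--Kac formula, $Z(M)=\Tr e^{-\beta H(M)}$ is the total weight of the following configurations. At each integer time there is an unordered set of $M$ points. Consecutive sets are joined bijectively by Brownian steps. Each pair of simultaneous steps $\omega,\omega'$ carries the factor $e^{-J}$, where $J=\lambda\int v(\omega-\omega')\le\lambda$.

We superpose two such configurations, with colors $+$ and $-$, and sum over $N_++N_-=2N$. This gives a measure $\mathfrak m$ of mass $\sum Z(N_+)Z(N_-)$. Let $\PP$ be its normalized restriction to $N_\pm=N\pm1$. We will repeatedly add randomness by Markov kernels, which preserves the mass of each sector. \emph{Formulas for conditional laws refer to $\mathfrak m$, and estimates of probabilities refer to $\PP$.}

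\medskip\noindent\textbf{Assignments.} Let $q_z$ be the Dirichlet heat kernel, at time one, of the spatial cube of side $5$ around $z$. Let $q_0$ be half the infimum of $q_z(a,a')$ over $a$ in the cell of $z$ and $a'$ in the $27$ cells touching it. A step from such an $a$ to such an $a'$ that stays in the cube is \emph{assigned} to $(z,t)$ with probability $q_0/q_z(a,a')$. The assigned steps from $a$ to $a'$ thus have total Wiener weight $q_0$, independently of $a$ and $a'$.

The \emph{trace} of an assigned step consists of all $125$ sites of its cube. The trace of any other step consists of the sites it visits. The \emph{size} of a step is the cardinality of its trace, and sizes of several steps are added.

\medskip\noindent\textbf{Links.} If the traces of two simultaneous steps contain no touching cells, then $J=0$. Otherwise, with colors $\sigma,\sigma'$, we write
\begin{equation}\label{links}
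e^{-J\one(\sigma=\sigma')}=e^{-\lambda}+(e^{-J}-e^{-\lambda})+(1-e^{-J})\one(\sigma\ne\sigma'),
\end{equation}
and choose one of the three terms with probability proportional to it. They are called no link, a plain link and a \emph{color link}. Given the colored paths and assignments, links are independent and have probability at most $\lambda$.

\medskip\noindent\textbf{Clusters.} An assigned step without links is \emph{released}. Removing the released steps cuts the world lines into \emph{excursions}. Each runs from the site of one released step to the site of the next, and may be a single point. A world line without released steps counts as a closed excursion. Color links join the excursions into \emph{clusters}. The trace and size of a cluster include the released steps bounding its excursions. A cluster has two admissible colorings, which we distinguish by a sign.

A cluster with one excursion is a \emph{single}, and its sign is its color. A \emph{neutral pair at $x$} is a cluster of two excursions, both from $x$ to $x+e_4$.

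The \emph{environment} is the configuration with the colors erased, and with the $n_x$ released steps at each site $x$ replaced by their sets of initial and final points. Let $\mo_x$ and $\mi_x$ be the sums of the colors of the excursions starting and ending at $x$. Put
\[
G(n,m)=-\log\binom{n}{(n+m)/2},
\]
defined for real $|m|\le n$ by the Gamma function.

\begin{lemma}\label{colors}
Given the environment, the law of the signs is proportional to
\[
\prod_{x\in\T}\one(\mo_x=\mi_x)\,e^{G(n_x,\mo_x)}.
\]
\end{lemma}

\begin{proof}
The terms chosen in \eqref{links} depend neither on the signs nor on the paths of the released steps. It remains to join, at each site, initial and final points of equal color. This has weight $q_0^{n_x}n_x^+!\,n_x^-!$, where $n_x^\pm=(n_x\pm\mo_x)/2$.
\end{proof}

\subsection{A Priori Estimates}

A set $\cS\subset\T$ is \emph{separated} if its points have mutual distance at least $\rho$. A family of events $(\mathcal A_x)$ is \emph{rare} if
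\[
\PP\Big(\bigcap_{x\in\cS}\mathcal A_x\Big)\le e^{-c'\sqrt b\,|\cS|}\qquad\text{for all separated }\cS.
\]
A union of boundedly many rare families is rare. In the estimates below, parameters such as a site within distance $b^7$ of $x$ may be chosen separately for each $x\in\cS$. Unions over $\rho^C$ values of these parameters are therefore rare as well.

\begin{proposition}\label{regular}
Let $p=10^7$. The event that one of the following statements fails at $x$ is rare.
\begin{enumerate}
\item[(R1)] All clusters whose trace contains $x$ have size at most $b^3$.
\item[(R2)] For $j=0,1,2$, the sum of $(\mathrm{size})^p$ over those of them with more than $j$ excursions is at most $Cg^{9j/10}\rho$.
\item[(R3)] Each edge $(x,x+e_j)$ carries at least $c\rho$ singles of each color, and there are at least $cg\rho$ neutral pairs at $x$.
\end{enumerate}
\end{proposition}

It is essential that $c$ and $C$ do not depend on $g$. In the next lemma, $M=N\pm1$, $H=H(M)$ and $E=E(M)$. We may work without symmetry restriction, since this does not change the ground state energy.

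\begin{lemma}\label{op}
\begin{enumerate}
\item[(a)] $E-E(M-m)\le Cgm$ and $E(M+m)-E\ge cgm$.
\item[(b)] If $0<\phi\le\frac12$, $|\nabla\phi|\le\phi/\xi$ and $\Phi=\sum_i\phi(x_i)$, then $\|e^{\Phi}e^{-\tau(H-E)}\|\le e^{C\rho\int\phi}$.
\item[(c)] In $\Tr e^{-\beta(H-E)}$, replace the semigroup by operators $\mathcal K_j$ on time intervals of lengths $l_j<N$ and mutual distance at least one. This multiplies the trace by at most $\prod_j2\|\mathcal K_j\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Divide $\Lambda$ into small cubes $q$ of fixed side, containing $N_q$ particles. Two particles in the same cube interact with strength at least $\lambda v(0)/2$. In particular $E\ge cgM$. Discarding one particle of a ground state shows that $E(M)/M$ is nondecreasing, which gives the second bound in (a). The first follows by adding particles with constant wave function.

For (b), apply the IMS formula to the partition $\chi_A=\prod_{i\in A}\phi(x_i)^{1/2}\prod_{i\notin A}(1-\phi(x_i))^{1/2}$, $A\subset\{1,\dots,M\}$. The localization error is at most $Cg\Phi$. The particles outside $A$ have energy at least $E-Cg|A|$, and $\sum_A|A|\chi_A^2=\Phi$. Hence
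\[
H-E\ge\lambda\sum_{i<j}\phi(x_i)v(x_i-x_j)-Cg\Phi\ge2g\Phi-Cg\rho\int\phi ,
\]
where we used $c\lambda N_q(N_q-1)-CgN_q\ge-Cg\rho$. For $\psi_t=e^{t\Phi/\tau}e^{-t(H-E)}\psi$ we have $\frac12\partial_t\|\psi_t\|^2\le\langle\psi_t,(2g\Phi-H+E)\psi_t\rangle$. This proves (b).

For (c), apply H\"older's inequality in Schatten spaces, with exponent $\beta/l$ for a time interval of length $l$. The unmodified intervals contribute at most $\Tr e^{-\beta(H-E)}$. Since
\begin{equation}\label{trace}
1\le\Tr e^{-\beta(H-E)}\le\Tr e^{-(H-E)}\le(CL^3)^{M},
\end{equation}
the norm of $\mathcal K_je^{-(H-E)}$ with exponent $\beta/(l_j+1)\ge N^2$ is at most $2\|\mathcal K_j\|$.
\end{proof}

Let $\mathbb W$ be the measure of one free path with assignments and Lebesgue distributed starting point.

\begin{lemma}\label{count}
Let $\cS$ be separated and $1\le s\le2b^4$. For $x=(z,t)\in\cS$, let $\mathcal W_x$ be a set of paths with assignments on $[t-s,t+s]$ that come within distance $b$ of $z$. Let $\cN_x$ count the world-line segments in $\mathcal W_x$. Suppose that
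\[
\epsilon_x\ge\max\Big\{e^{-b},\ e^{Cgs}\int_{\mathcal W_x}e^{\max|\omega-z|/\xi}\,d\mathbb W\Big\},\qquad 0\le h_x\epsilon_x\le c\xi^3 .
\]
Then
\[
\PP(\cN_x\ge m_x\text{ for all }x\in\cS)\le\prod_{x\in\cS}\big(4e^{Ch_x\epsilon_x\rho}(1+h_x)^{-m_x}\big)^{c}.
\]
\end{lemma}

\begin{proof}
Tile the time circle by intervals of length between $s+3\tau$ and twice this number. The window of $x$ consists of the interval containing $t$ and its two neighbors. Split $\cS$ into boundedly many classes, in each of which two windows coincide or are more than $2\tau+1$ apart. By Markov's inequality and a geometric mean over the classes, it suffices to bound $\EE\prod(1+h_x)^{\cN_x}$ for one class and one color.

For a window of length $l$, put $1+f=\prod_x(1+h_x\one_{\mathcal W_x})$, and let $\mathsf k(a,a')$ be the integral of $f$ over free paths from $a$ to $a'$. The heat kernel at a time $t'\ge\tau$ is at most $C\xi^{-3}e^{Cgt'}e^{-|a-a'|/\xi}$. Hence the row and column integrals of $e^{Cgl}\mathsf k$ are bounded by
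\[
\phi(a)=C\xi^{-3}\sum_xh_x\epsilon_xe^{-|a-z|/\xi}\le\tfrac12 .
\]
Paths belonging to several $\mathcal W_x$ are negligible here. Each further site gains a factor of at most $e^{2b}$ and costs $e^{-c\rho^2/l}$.

Let $\mathcal K$ be the Feynman--Kac operator of $H-E$ on the window, with the extra weight $\prod_i(1+f(\omega_i))$. Expand this product over sets $A$ of particles, and drop all interactions involving $A$. Lemma~\ref{op}(a) and the Schur test give
\[
|\langle\Psi',\mathcal K\Psi\rangle|\le\sum_A\Big\|\prod_{i\in A}\phi(x_i)^{1/2}\Psi'\Big\|\,\Big\|\prod_{i\in A}\phi(x_i)^{1/2}\Psi\Big\|\le\|e^\Phi\Psi'\|\,\|e^\Phi\Psi\| .
\]
Now apply parts (b) and (c) to $e^{-\tau(H-E)}\mathcal Ke^{-\tau(H-E)}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{regular}]
\emph{Step 1: Paths.} Let $M_x$ be the number of steps whose trace contains $x$. Lemma~\ref{count} with $h_x=1$ gives, for separated $\cS$,
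\begin{equation}\label{Mx}
\PP(M_x\ge m_x\text{ for all }x\in\cS)\le\prod_{x\in\cS}e^{-cm_x}\qquad\text{if all }m_x\ge C\rho .
\end{equation}

Call a step \emph{$s$-exceptional} if it lies in a segment of at most $s$ steps that has size at least $s$ and fewer than $c_0s$ assigned steps. On a free path, each step is assigned with conditional probability $27q_0$, and its size has uniform conditional exponential moments. So, for small $c_0$ and $g_0$, the paths with an $s$-exceptional step whose trace contains $x$ satisfy the hypothesis of Lemma~\ref{count} with $\epsilon_x=Ce^{-c\min(s,b)}$.

We take $h_x=1$ for $s<b$ and $h_x=\epsilon_x^{-1/2}$ for $b\le s\le b^4$. Sorting the values of $s$ dyadically loses a factor $C\log b$ in the exponent. Thus, outside a rare event, at most $C\rho e^{-cs}+b$ steps through $x$ are $s$-exceptional for $s<b$, and none for $b\le s\le b^4$.

Let the \emph{radius} of a step be the least $r\ge1$ such that it is not $s$-exceptional for $r\le s\le b^4$. Then at most $(C\rho e^{-cr}+b^2)\one(r\le b)$ steps through $x$ have radius at least $r$. If a segment contains a step of radius $r$ and $j$ assigned steps, then
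\begin{equation}\label{radius}
\min(\text{size},b^4)\le r+Cj .
\end{equation}

\emph{Step 2: Links.} Condition on the colored paths and assignments, and assume the conclusions of Step 1 within distance $b^4$ of $x$. Connect two non-released steps if they are linked or consecutive, and call the components \emph{blobs}.

To explore the blob of a step, follow its world line in both directions, examining the possible links of each step, until a released or previously explored step is met. Repeat this from the other end of every link found. We stop if the size reaches $b^3$. By \eqref{radius}, the size examined plus the number of links found never exceeds the sum of $r+C$ over the radii of the starting steps. Each unit of size produces links to steps of radius at least $r$ at rate at most $C\lambda(\rho e^{-cr}+b^2)\one(r\le b)$.

For an initial step of radius $r$, this sum is therefore dominated by the total progeny $Y$ of a branching process with $r+C$ ancestors. Its offspring law is compound Poisson, with jumps at most $2b$ and with all moments $O(g)$. For small $g_0$ we obtain $\EE e^{Y/b}\le C$ and $\EE Y^{10p}\le Cr^{10p}$. The probability of finding at least $j\le2$ links is at most $(Cgr)^j$. By H\"older's inequality,
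\[
\EE[Y^p;\text{ at least }j\text{ links}]\le Cg^{9j/10}r^{p+2}.
\]

Explore successively from all steps within a bounded distance of $x$. Their radii satisfy $\sum r^{p+2}\le C\rho$. We use the exponential moment, and Azuma's inequality for the truncated variables. Outside an event of conditional probability $e^{-b}$, these blobs have size at most $b^3/C$, and
\begin{equation}\label{blobs}
\sum_{\text{blobs with at least }j\text{ links}}(\text{size}+\text{number of links})^p\le Cg^{9j/10}\rho,\qquad j=0,1,2 .
\end{equation}
Explorations at separated sites are independent. Each cluster lies in one blob, except for point excursions, which have bounded size and are counted by \eqref{Mx}. This proves (R1) and (R2).

\emph{Step 3: Absence of holes.} Fix a color and let $I_x=[t-2\tau,t+2\tau]$. Passing to a fraction $c'$ of $\cS$, we may assume that these windows coincide or do not touch. Let $Q_x$ be the spatial cube of side $K\xi$ around $z$.

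For each $x$ with a given window, add $m=\lceil\epsilon\rho|Q_x|\rceil$ particles in a smooth state supported in the middle of $Q_x$ to an arbitrary $M$-particle state. Lemma~\ref{op}(a) yields
\[
\sum_x cgm\le H-E+Cm\sum_x\Big(\frac g{K^2}+\lambda\frac{N_{Q_x}+m}{|Q_x|}\Big).
\]
For large $K$ and small $\epsilon$, depending only on $v$, we get $H-E\ge g\sum_x(c\rho\xi^3-CN_{Q_x})$. By Lemma~\ref{op}(c),
\[
\EE\exp\Big(g\sum_{x\in\cS}\int_{I_x}(c\rho\xi^3-CN_{Q_x})\,dt'\Big)\le2^{|\cS|}.
\]
Outside a rare event, at least $c\rho\xi^3$ segments over $I_x$ thus visit $Q_x$. By Lemma~\ref{count}, outside another rare event, at least half this many have both endpoints within distance $C\xi$ of $z$. Call such segments \emph{available}.

\emph{Step 4: Proof of (R3).} Fix also $j$. A \emph{target} is a segment with steps assigned to $x$ and $x+e_j$. For $j=4$ we also require the step between them to be unassigned and to stay in a small fixed ball around $z$. A free bridge between the endpoints of an available segment is a target, and stays within distance $C\xi$ of $z$, with probability at least $c\xi^{-3}$.

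Let $\mathcal A$ be the event that, for all $x\in\cS$, at least $c\rho\xi^3$ segments are available, $M_y\le C\rho$ within distance $b$ of $x$, and there are at most $\epsilon\rho$ targets. Label the segments in each window at random, and select an ordered $b$-tuple of labels for each $x$. Condition on their endpoints and on everything else.

Suppose the selected segments are available and the others obey the bounds on $M_y$. Bridges as above then have total interaction at most $Cg\tau b|\cS|\le Cb|\cS|$. So all selected segments are targets with conditional probability at least $(c\xi^{-3})^{b|\cS|}$. Summing over the labels gives
\[
\PP(\mathcal A)\,(c\rho)^{b|\cS|}\le(\epsilon\rho+b)^{b|\cS|}.
\]
Choosing $\epsilon$ small, we find $c\rho$ targets of each color outside a rare event.

By \eqref{blobs}, all but $Cg^{9/10}\rho$ targets yield singles. Two targets of opposite color with $j=4$ have a color link between their middle steps with probability at least $c\lambda$. Outside a rare event there are $cg\rho$ such links. At most $Cg^{9/5}\rho$ of them lie in a blob with another link, and the rest yield neutral pairs.
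\end{proof}

\section{A Convex Model with Defects}\label{sec:convex}

\subsection{The Current}

A site is \emph{good} if (R1), (R2) and (R3) hold within distance $b^4$ of it, where in (R3) we only ask for $2c\rho$ singles regardless of color. Otherwise it is \emph{bad}. This depends only on the environment.

The \emph{charge} of a cluster is its contribution to $(\mo,\mi)$ when its sign is $+$. Neutral pairs have charge zero, and we sum over their signs. Singles along edges are called \emph{basic}. Any other cluster is \emph{tame} if its trace contains a good site, and \emph{wild} otherwise.

The differences $e_j-e_0$ generate $\Z^4$. Hence the bipartite graph joining the outgoing copy of $x$ to the incoming copy of $x+e_j$ connects nearby vertices by paths of bounded length. Represent each step by a self-avoiding path in its trace, and follow it in this graph with alternating signs. This gives each cluster a \emph{route}: an integer combination $\mathsf j$ of edges with the same charge, within bounded distance of its trace, and with $\|\mathsf j\|_1\le C\cdot\text{size}$.

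The \emph{type} of a tame cluster is the list $(x_\alpha,y_\alpha,\epsilon_\alpha)$ of initial sites, final sites and colors of its excursions when its sign is $+$. Its \emph{length} is $\sum_\alpha|y_\alpha-x_\alpha|$ plus the diameter of these sites. There are $\rho^{o(1)}$ types of length at most $\sqrt{\log\rho}$ at a site. We introduce three kinds of coordinates $m_i$, $i\in I$, each located at one of its sites.
\begin{itemize}
\item \emph{Frequent coordinates.} If a type of length at most $\sqrt{\log\rho}$ is shared by $n_i\ge\sqrt\rho$ tame clusters, then $m_i$ is the sum of their signs.
\item \emph{Pool coordinates.} For every other tame cluster, with sign $\sigma$ and route $\mathsf j$, reserve $n_i=b^{10}$ basic singles on each edge $e$ of the route. Then $m_i$ is the sum of their colors plus $\sigma\mathsf j(e)$.
\item \emph{Main coordinates.} For each edge $e$, $m_i$ is the sum of the colors of its $n_i$ remaining singles, plus $\sum\sigma\mathsf j(e)$ over all wild clusters.
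\end{itemize}
By (R2), the pools on one edge use at most $b^{10}(C\rho(\log\rho)^{-p/2}+\rho^{1/2+o(1)})=o(\rho)$ singles. We choose them disjointly and uniformly at random, and add this choice to the environment. A lattice edge is identified with its main coordinate.

Now $\mo$ and $\mi$ are linear in $m$. Elements of
\[
\cX=\{m\in\R^I:\mo=\mi\}
\]
are called \emph{flows}. Our $m$ lies in a coset $\mathcal L=-\mathcal L$ of $\cX\cap2\Z^I$, determined by the environment. By Lemma~\ref{colors}, its conditional weight is
\begin{equation}\label{F}
F(m)=\prod_xe^{G(n_x,\mo_x)}\prod_ie^{-G(n_i,m_i)},
\end{equation}
with two modifications. The factors of the pools of one cluster are replaced by
\begin{equation}\label{pool}
\sum_{\sigma=\pm}\prod_ie^{-G(b^{10},\,m_i-\sigma\mathsf j(e_i))}.
\end{equation}
Main coordinates on wild routes are summed over the wild signs in the same way. The latter produces even factors, each confined to a connected set of sites within bounded distance of the bad sites.

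A \emph{loop} is one of the following integer flows. There is one for the boundary of each plaquette. For each coordinate that is not a lattice edge, there is its unit vector minus a local combination of main coordinates. We use the same edge for a pool, and two edges in direction $e_0$ for the main coordinate of an edge in direction $e_4$. For a frequent coordinate we use a combination with the same charge and $\ell^1$ norm at most $C\sqrt{\log\rho}$.

Let the \emph{class} $[m]\in\R^4$ be the total signed displacement of $m$. Loops span the flows of class zero. A flow supported in a cube that does not wrap around $\T$ is a combination of loops near that cube. The time component of $[m]$ is $\beta(N_+-N_-)$.

We use the normalized variables $u_i=m_i/\sqrt\rho$ for main coordinates and $u_i=m_i/\sqrt{n_i}$ otherwise. The Euclidean norm of the coordinates located in a set $A$ is denoted by $|u|_A$. At distance more than $b^5$ from the bad sites, we measure the distance from saturation by
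\[
\delta_i=\varpi_i^{-1}\big(1-|m_i|/n_i\big)-1 .
\]
Here $\varpi_i=\rho^{-1/10}$ for frequent coordinates, and $\varpi_i$ is a small constant $c$ otherwise.

\begin{lemma}\label{unsat}
The event that $\delta_i$ is defined and smaller than $2$ for a coordinate at $x$ is rare.
\end{lemma}

\begin{proof}
For main coordinates this follows from (R2) and (R3). For pools, use in addition Hoeffding's inequality for sampling without replacement.

Let $i$ be frequent, with loop $\gamma$ and $\delta_i<2$, and assume $\delta\ge2$ on the main coordinates of $\gamma$. Apply $m\mapsto m-2\operatorname{sgn}(m_i)\gamma$ a total of $b$ times. This changes neither $\mo$ nor the class. Each application multiplies $F$ by at least $c\rho^{1/10}e^{-C\sqrt{\log\rho}}\ge e$. Doing so at all points of $\cS$ is injective once the coordinates and their signs are specified. This bounds the probability by $e^{-b|\cS|}$ for each specification.
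\end{proof}

\subsection{Local Convexity}

For frequent coordinates, write $G(n_i,\cdot)$ as an even function with second derivative $\min(G'',n_i^{-1}\log\rho)$ plus an even convex remainder. Without these remainders, $-\log F=\sum_xh_x$ away from the bad sites, where $h_x$ is even and has range $Cb^3$.

\begin{lemma}\label{hess}
Let $\varphi:\T\to[0,1]$ have Lipschitz constant $C\rho^{-1/2}$ and support at distance more than $2b^5$ from the bad sites. Let $A$ be the $b^4$-neighborhood of the support. Where all $\delta_i>0$ in $A$, the Hessian of $\sum_x\varphi(x)h_x$ with respect to $u$ has norm at most $C\log\rho$. In any direction $\dot u\in\cX$ it is at least
\[
cg\sum_i\varphi(i)\dot u_i^2-o(1)|\dot u|_A^2 .
\]
\end{lemma}

\begin{proof}
We have $G''(n,m)=(1+o(1))n/(n^2-m^2)$ as $n-|m|\to\infty$. The sum over $\sigma$ in \eqref{pool} changes the Hessian by a relative error $O(b^{-4})$. Together with (R2), this gives the norm bound.

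For the lower bound we first ignore $\varphi$. The Hessian is then at least
\[
\mathcal Q=\sum_i\frac{\dot m_i^2}{d_i}-\sum_xa_xq_x^2,\qquad q_x=\frac{\dot m_x^{\mathrm{out}}}{a_x}=\frac{\dot m_x^{\mathrm{in}}}{a_x},
\]
where
\[
d_i=(1+o(1))\max\Big(n_i-\frac{m_i^2}{n_i},\frac{n_i}{\log\rho}\Big),\qquad a_x=(1+o(1))\Big(n_x-\frac{(\mo_x)^2}{n_x}\Big).
\]
Regard main and pool coordinates as types with one excursion. Neutral pairs contribute at least $cg\rho$ to $n_x$ and nothing to $\mo_x$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{ax}
a_x\ge cg\rho+\sum_i\sum_{\alpha:\,x_\alpha=x}d_i ,
\end{equation}
and the same holds with $y_\alpha$ in place of $x_\alpha$.

Put $f_i=\frac12\sum_\alpha\epsilon_\alpha(q_{x_\alpha}+q_{y_\alpha})$. Then $\sum_i\dot m_if_i=\sum_xa_xq_x^2$. Completing the square and using \eqref{ax}, we find
\[
\mathcal Q\ge\sum_i\frac{(\dot m_i-d_if_i)^2}{d_i}+cg\rho\|q\|_2^2+\sum_id_i\Big[\frac12\sum_\alpha(q_{x_\alpha}^2+q_{y_\alpha}^2)-f_i^2\Big].
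\]
For singles, the bracket is $\frac14(q_x-q_y)^2$. The lattice edges alone thus contribute at least $c\rho\|\nabla q\|_2^2$.

The two excursions of a pair have opposite colors, so $f_i$ is a sum of differences of $q$. Writing these along lattice paths and using (R2), we see that pairs contribute at least $-Cg^{9/10}\rho\|\nabla q\|_2^2$. Larger clusters contribute at least $-Cg^{9/5}\rho\|q\|_2^2$. Both errors are absorbed for small $g_0$. Since $\sum_id_if_i^2\le C\rho\|q\|_2^2$, we conclude that $\mathcal Q\ge cg|\dot u|^2$.

Every step of this argument is a sum of local relations of range less than $b^4$. We may therefore insert $\varphi$ in each of them. Moving its argument within this range costs at most $b^C\rho^{-1/2}|\dot u|_A^2$ in total.
\end{proof}

Choose a partition of unity $\varphi_\alpha$ on the scale $\sqrt\rho$, with bounded overlap and neighborhoods $A_\alpha$. By Lemma~\ref{hess}, for suitable $c'$ and $\epsilon=o(1)$, the functions
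\begin{equation}\label{Halpha}
\cH_\alpha=\sum_x\varphi_\alpha(x)h_x-c'\sum_i\varphi_\alpha(i)u_i^2+\epsilon|u|_{A_\alpha}^2
\end{equation}
are convex on $\cX\cap\{\delta_i>0\text{ in }A_\alpha\}$. There they are bounded by $\rho^C$, and their Hessians by $C\log\rho$. We also introduce the even convex \emph{barrier}
\[
V_i^{\mathrm{bar}}=(\delta_i^{-1}-1)_+^{100}\quad\text{for }\delta_i>0,\qquad V_i^{\mathrm{bar}}=\infty\quad\text{otherwise}.
\]
Away from the bad sites, we can now write
\begin{equation}\label{split}
-\log F+\sum_iV_i^{\mathrm{bar}}=\frac{\kappa_0}2|u|^2+\sum_\alpha\cH_\alpha(u)+\sum_iV_i(u_i),\qquad \kappa_0=c'.
\end{equation}
Here $V_i-V_i^{\mathrm{bar}}$ is even and convex. On lattice edges $V_i''\le C'(1+\delta_i^{-102})$. On the other coordinates the same bound holds with an extra factor $\rho$.

\subsection{Passage to a Real Field}

Define
\[
\theta_{k+1}=\theta_k^{6/5},\qquad\ell_k=e^{\theta_k},\qquad r_k=\exp(\theta_k^{23/20}),\qquad\kappa_{k+1}=\kappa_k-\ell_k^{-1}\ge\kappa_0/2 .
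\]
Tile $\T$ by \emph{$k$-boxes}, which are products of intervals of length between $\ell_k$ and $3\ell_k$. If $L<\ell_0$, the $0$-boxes have spatial side $L$. For a cube $B$, let $tB$ be the concentric cube with $t$ times its side. Let
\[
\cG=\Big\{(m,\zeta)\in\cX\times(\R/2\Z)^{\{\text{loops}\}}:\ m-\sum_\gamma\zeta_\gamma\gamma\in\mathcal L\Big\},
\]
with its translation invariant measure. We write its points as $(u,\zeta)$.

A \emph{model of stage $k$} consists of an enlarged environment and a random point $(u,\zeta)\in\cG$ of the same class as the original current. The environment determines a set $\cD_k\subset\T$ of \emph{defects}, a set of \emph{soft} coordinates, and cubes called \emph{blocks}. We require the following.
\begin{enumerate}
\item[(S1)] The conditional density of $(u,\zeta)$ is proportional to $e^{-\cH(u)}w(u,\zeta)$, where
\[
\cH=\frac{\kappa_k}2|u|^2+\sum_\alpha\cH_\alpha+\sum_iV_i+\sum_{\text{blocks }B}W_B .
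\]
All terms are even and convex on $\cX$. The $\cH_\alpha$ present are among \eqref{Halpha} and involve only soft coordinates. For soft $i$, $V_i$ has the properties stated after \eqref{split}. Otherwise it is a bounded multiple of $u_i^2$. The function $W_B$ depends only on the coordinates in $B$, and may take the value $\infty$.
\item[(S2)] The function $w\ge0$ is a product of even factors, each depending only on the variables in a connected subset of $\cD_k$.
\item[(S3)] Each block has a generation $j<k$ and side between $r_j$ and $\ell_{j+1}^{1/10}$. Within a generation, the cubes $100B$ are disjoint.
\item[(S4)] For any set $\cS$ of $k$-boxes, all of them meet $\cD_k$ with probability at most $e^{-\theta_k^2|\cS|}$.
\end{enumerate}

\begin{proposition}\label{start}
There is a model of stage $0$.
\end{proposition}

\begin{proof}
Let $\Gamma(t)=e^{-t^2/b}\one(|t|\le b^2)$. Suppose that $f$ is holomorphic and has no zeros for $|t-a|\le2b^2$, is positive on the real axis, and satisfies $|(\log f)'|\le\sqrt b$ and $|(\log f)''|\le b^{-4}$. Then
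\begin{equation}\label{poisson}
2\sum_{t\in2\Z}f(t)\Gamma(t-a)=(1+O(e^{-b}))\int f(t)\Gamma(t-a)\,dt .
\end{equation}
Indeed, integrate $f(t)e^{-(t-a)^2/b}\cot(\pi t/2)$ over a rectangle with horizontal sides $\operatorname{Im}t=\pm b$. On these sides the first two factors grow by at most $Ce^b$, and the cotangent is $\mp i+O(e^{-\pi b})$. The vertical sides give a relative error $e^{-cb^3}$.

We now free the variables $\zeta_\gamma$, initially zero, one at a time, and record all marks in the environment. First mark the bad sites and the sites of coordinates with $\delta_i<-\frac12$. Away from the marks, the density is $F\one_{\mathcal U}$, where $\mathcal U=\{\delta_i\ge-\frac12\}$.

Consider a loop $\gamma$ with no mark within distance $b^6$. Let $f(t)$ be the product of the factors of $F(m+t\gamma)$ that depend on $t$. It is a sum of at most two functions to which \eqref{poisson} applies, as long as the real window lies in $\mathcal U$. Obtain $\mathcal U'$ from $\mathcal U$ by reducing the allowed value of each $|m_i|$ by $3b^2|\gamma_i|$. Draw $a$ with density proportional to $\Gamma$. Then move to $m+t\gamma$, with $\zeta_\gamma=t$, according to the subprobability density
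\[
(1-Ce^{-b})\,\frac{f(t)\Gamma(t-a)\one_{\mathcal U'}(m+t\gamma)}{2\sum_{t'\in2\Z}f(t')\Gamma(t'-a)} .
\]
Summing over the starting points on the line cancels the denominator. So, if the move takes place, the density keeps its form with $\mathcal U'$ in place of $\mathcal U$.

If the move does not take place, the density acquires an even local factor. In that case, and also if $\gamma$ has a mark within distance $b^6$, we mark the site of $\gamma$ and add $\zeta_\gamma\gamma$ with $\zeta_\gamma$ uniform in $[-1,1]$. This only modifies factors that involve $\gamma$, and they remain even.

A main coordinate belongs to at most $\rho/b^{10}$ loops, and a pool or frequent coordinate to one. So all these operations change each $\delta_i$, and its lower bound in $\mathcal U$, by $o(1)$. We process the loops in at most $\rho^2$ rounds, with mutual distances above $10b^6$ within a round. Then every mark lies within distance $\rho^3$ of a \emph{primary} mark, meaning one not caused by a nearby mark.

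Finally, declare each coordinate without a mark within distance $b^6$ soft, independently with probability $e^{-V_i^{\mathrm{bar}}}$. Otherwise give its site a primary mark. On soft coordinates, the barrier makes the restriction to $\mathcal U$ redundant.

Let $\cD_0$ be the $\rho^4$-neighborhood of the primary marks. Keep those $\cH_\alpha$ with $A_\alpha\not\subset\cD_0$, and put all remaining factors into $w$. By \eqref{split}, (S1) and (S2) hold, with no blocks. A primary mark requires a bad site, or an initial value $\delta_i<2$ nearby, or a failed move of conditional probability $O(e^{-b})$. By Proposition~\ref{regular} and Lemma~\ref{unsat}, primary marks are rare. Hence the probability in (S4) is at most $(C\ell_0^4e^{-c'\theta_0^3})^{c|\cS|}$.
\end{proof}

\section{Removal of the Defects}\label{sec:defects}

\begin{proposition}\label{step}
For every $k$ with $\ell_{k+1}\le L$, there is a model of stage $k+1$.
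\end{proposition}

The proof is by induction, starting from the model just constructed. We maintain one more property:
\begin{enumerate}
\item[(S5)] The field arises from that of stage $0$ by one modification inside each block $B$. This modification raises $|u|_B^2$ by at most one. Soft coordinates were soft at stage $0$ and have never been modified.
\end{enumerate}
We drop the index $k$ on $\theta,\ell,r,\kappa$. In this section all constants may depend on $g_1$, but not on $k$. We use three standard facts.
\begin{itemize}
\item Marginals of log-concave functions are log-concave \cite{Pre}.
\item If $\nu\propto e^{-\cH}$ and $\cH-\frac\kappa2|u|^2$ is convex, then $\int e^{\kappa\operatorname{dist}(u,\cC)^2/4}\,d\nu\le1/\nu(\cC)$ \cite{BL}.
\item For absolutely continuous probability measures $\nu,\nu'$ with finite second moments, there is a convex $\varphi$ whose gradient maps $\nu$ to $\nu'$. The inverse map is $\nabla\varphi^*$. Almost everywhere, the Alexandrov Hessians of $\varphi$ and $\varphi^*$ at corresponding points are inverse to each other \cite{Bre,McC}.
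\end{itemize}

\subsection{Cutoffs for Flows}

We know nothing about $W_B$ except that it is even and convex. We therefore need cutoffs that act as scalars on blocks. Put $\Xi=\theta^{1/1000}$.

\begin{lemma}\label{cut}
Let $K$ be a cube of side $R\in[\ell_0,L/100]$. Consider at most $k+1$ generations of cubes with sides in $[\ell_0,R^{1/10}]$. Assume that the cubes $100B$ are disjoint within a generation, and that the sides in one generation are at most the tenth root of those in the next. Then there is a linear map $T=\chi+S$ on $\R^I$, preserving $\cX$, with these properties.
\begin{enumerate}
\item[(a)] The map $\chi$ is diagonal with values in $[0,1]$. It equals $1$ on $K$ and $0$ outside $5K$. The vector $Su$ depends only on $u$ in $5K\setminus K$ and is supported on lattice edges in this shell.
\item[(b)] On each of the given cubes, $\chi$ is constant and $Su=0$.
\item[(c)] $|Su|\le\Xi|u|$ and $\|Su\|_{8/3}\le\Xi R^{-1/2}|u|$.
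\item[(d)] If the cubes are blocks, $R\ge\ell^5$, and $|u|_Q\le C\sqrt\rho\,\ell^2$ for all $k$-boxes $Q$ meeting $5K$, then $\|Su\|_\infty\le\Xi\sqrt\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first ignore the given cubes and use a discrete Bogovskii operator. Let $\chi$ fall from $1$ to $0$ between $\frac52K$ and $\frac72K$, with slope $C/R$. Write $\partial u=\rho^{-1/2}(\mo-\mi)$ and $f=\partial(\chi u)-\chi\partial u$. By (R2), $|f(x)|$ is at most $C/R$ times the norm of $u$ within distance $\log\rho$ of $x$. For flows, $\sum_xf(x)=0$.

A unit mass at $x$ can be carried to the uniform distribution on $4K\setminus2K$, inside this shell, by a lattice current bounded by $C(1+|x-y|)^{-3}$ at $y$. To see this, spread it along rays over a subcube of side $cR$, and then use boundedly many translations. Superposing these currents with coefficients $-f(x)$ defines $Su$.

Young's inequality gives (c) with $C(\log\rho)^2$ in place of $\Xi$. Summing over $k$-boxes gives (d) with the same constant. On vectors supported on lattice edges, this \emph{plain cutoff} has norm at most $C$ in every $\ell^q$.

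Now treat the generations from the largest to the smallest. Let $T_B^0=\chi^B+S^B$ be the plain cutoff of $B$, and let $\chi_B$ be the current value of $\chi$ at the center of $B$. Replace $T$ by $T+\sum_BT_B^0(\chi_B-T)$. The new map has
\[
\chi'=\chi+\sum_B\chi^B(\chi_B-\chi),\qquad S'=\Big(1-\sum_BT_B^0\Big)S+\sum_BS^B(\chi_B-\chi).
\]
It acts as $\chi_B$ on $2B$. Later corrections vanish deep inside a region where $T$ acts as a scalar, so they leave this action on $B$ intact. The same argument gives (a).

Each generation multiplies the slope of $\chi$ and the previous bounds by $C$. The terms of the last sum have disjoint supports and norm at most $C^{k+1}(\log\rho)^2R^{-9/10}$, which is admissible in (c) and (d). Finally, $C^{k+2}(\log\rho)^2\le\Xi$.
\end{proof}

We can also \emph{erase} a flow on any subfamily of such cubes. For each $B$ in the subfamily, let $T_B$ be its cutoff, adapted to the smaller generations. Apply $1-\sum_BT_B$ generation by generation, starting with the smallest. The result is a flow that vanishes on all these cubes and is unchanged outside $\bigcup5B$. Its norm grows by a factor of at most $(C\Xi)^{k+1}\le\ell$.

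For a set $A$, let $\hat A$ be its union with all chains of intersecting cubes $6B$ that start at $A$, where $B$ runs over the blocks. Such chains have diameter at most $\ell$. Indeed, by (S3) and induction, a chain of generations at most $j$ contains at most one cube of generation $j$, and so has diameter at most $\ell_{j+1}$. Each cube $6B$ is contained in $\hat A$ or disjoint from it.

\subsection{Reduction to Signs}

Call a $k$-box \emph{defective} if it meets $\cD_k$. Call a $(k+1)$-box \emph{crowded} if it meets more than $\sqrt\theta$ defective boxes. Put $n_*=\lceil\theta^{1/10}\rceil$.

Place a cube of side $\ell^5$ around each defective box that meets no crowded box. Whenever the $10^{2n_*+3}$-fold enlargements of two cubes intersect, replace them by a smallest cube containing both. The final cubes are the \emph{cores}. Next, place a cube of side $r$ around each core, and merge in the same way with the factor $1000$. The final cubes are the \emph{outer cubes}.

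A set of diameter less than $\ell_{k+1}$ contains at most $C\sqrt\theta$ of the selected boxes. By induction over the mergers, no cube is formed from more than $C\sqrt\theta$ boxes. Hence cores have side at most $\ell^5e^{Cn_*\sqrt\theta}\le\ell^6$, and outer cubes have side at most $re^{C\sqrt\theta}$.

We treat the outer cubes $O$ at distance more than $\ell_{k+1}$ from the crowded boxes. The cubes $2O$ are the new blocks, and they satisfy (S3). Fix such an $O$, with cores $A_a$, and put $\Omega=\hat O$. Every factor of $w$ that meets $10O$ lies deep inside one core.

\medskip\noindent\textbf{Elimination of $\zeta$.} For each core $A$, add to $\zeta$ a uniformly random element of the compact group of plaquette configurations in $A$ with $\sum\zeta_\gamma\gamma=0$ modulo $2$. We claim that the factors in $A$ become an even function of $u|_A$.

Suppose that $(u,\zeta),(u',\zeta')\in\cG$ satisfy $u=u'$ on $A$. The coordinates other than lattice edges show that $\zeta_\gamma=\zeta'_\gamma$ for their loops, except near the boundary of $A$. On a slightly smaller cube, the plaquette part of $\zeta-\zeta'$ is therefore a $2$-chain whose boundary lies in the surface of that cube. This surface is simply connected, so the chain can be closed within it. Thus $\zeta-\zeta'$ agrees with an element of our group wherever the factors depend on it. This proves the claim.

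Now condition on $u$ outside $\Omega$ and on $\zeta$ outside $3O$. Flows in $\Omega$ are combinations of loops in $3O$. So the conditional density of $u|_\Omega$ refers to Lebesgue measure on an affine space. The field $\zeta$ in $3O$ is uniform among the compatible values, and we resample it in this way whenever $u|_\Omega$ is changed. Different outer cubes are conditionally independent. The class is fixed by the conditioning, so these conditional laws also hold under $\PP$.

\medskip\noindent\textbf{The signs.} We add to the environment the restriction of $u$ to each $\hat A_a$, \emph{up to a sign} $\sigma_a$. The factors of $w$ in $O$ then become constants.

Let $y=u|_{2O\setminus\Omega}$, and let $\cH_\Omega$ be the sum of the terms of $\cH$ that involve coordinates in $\Omega$. For given $\sigma$ and $y$, the field $u|_\Omega$ ranges over an affine space. By Lemma~\ref{cut} it is nonempty for every $\sigma$. It is parallel to the space $\cY$ of flows supported in $\Omega\setminus\bigcup_a\hat A_a$. Define
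\[
e^{-U_\sigma(y)}=\int e^{-\cH_\Omega}\,du,\qquad e^{-W(y)}=\sum_\sigma e^{-U_\sigma(y)},
\]
with value zero if a soft coordinate of $y$ violates its barrier. Let $\nu_{\sigma,y}$ be the corresponding probability measures.

Let $\bar y$ be the vector on $\Omega$ of least norm that completes $y$ to a flow. It is linear in $y$, and $|u|_\Omega^2=|\bar y|^2+|u|_\Omega-\bar y|^2$. By Pr\'ekopa's theorem, $U_\sigma-\frac\kappa2|\bar y|^2$ is convex. The difficulty is the sum over $\sigma$.

For $t=1,2$, let $\cC_t$ be the even convex set of $u|_\Omega$ such that
\begin{equation}\label{typical}
t\delta_i\ge\theta^{-1/20},\qquad\sum_{e\in Q\cap\Omega}(t\delta_e)^{-408}\le C_1\ell^4,\qquad|u|_{Q\cap\Omega}\le tC_1\sqrt\rho\,\ell^2 .
\end{equation}
Here $i$ runs over the soft coordinates in $\Omega$, $e$ over the soft lattice edges, and $Q$ over the $k$-boxes. The constant $C_1$ is fixed in Section~\ref{sec:complete}. Let $U_\sigma^{(t)}$ be defined like $U_\sigma$, with the integral restricted to $\cC_t$. Put $P=\ell^{50}$.

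\subsection{Flipping and Screening}

The next lemma shows that the signs can be changed at a cost independent of $r$.

\begin{lemma}\label{flip}
For all $\sigma,\sigma'$ and $y$, we have $U^{(2)}_{\sigma'}(y)\le U^{(1)}_\sigma(y)+P/2$.
\end{lemma}

\begin{proof}
For a core $A$ whose sign is to be changed, let $T_j$ be the cutoff of $10^jA$, adapted to the blocks. Let $T'$ and $T''$ be the averages of $T_j$ over $1\le j\le n_*$ and over $n_*<j\le2n_*$. For $s\in[\frac13,\frac23]$, set
\[
\Psi=1-2sT'-2(1-s)T''.
\]
This map is $-1$ on $\hat A$ and is the identity outside a cube of side at most $\ell^7$. The regions affected for different cores are disjoint.

The shells of the $T_j$ are disjoint as well. For $u\in\cC_1$, Lemma~\ref{cut}(d) therefore gives $|(\Psi u)_i|\le|u_i|+2\Xi\sqrt\rho/n_*$, where the second term occurs only on lattice edges. Thus $\delta_i$ decreases by at most $C\Xi/n_*\le\frac12\theta^{-1/20}$, and $\Psi\cC_1\subset\cC_2$.

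On each block, $\Psi$ is a scalar in $[-1,1]$, so $W_B$ does not increase. At most $\ell^{29}$ coordinates change. The other terms of $\cH_\Omega$ thus increase by at most $\ell^{40}$.

It remains to bound the Jacobian on $\cY$. We have $T'T''=T''T'=T'$. So every eigenvalue of $\Psi$ has the form $1-(1-s)z$ or $sz-1$, with $z\in\mathbb C$ independent of $s$. At most $\ell^{29}$ eigenvalues differ from $1$. Since $\int_{1/3}^{2/3}\log|1-sz|\,ds\ge-C$ uniformly in $z$, some $s$ gives $|\det\Psi|\ge e^{-C\ell^{29}}$. We now change variables at all the required cores.
\end{proof}

The key estimate says that the boundary data hardly influence the signs. For a variation $\dot y$, write $\|\dot y\|^2=|\dot y|^2+|\bar{\dot y}|^2$.

\begin{lemma}\label{screen}
Let $\sigma$ and $\sigma'$ differ at one core, and assume that $\nu_{\sigma,y}(\cC_2)$ and $\nu_{\sigma',y}(\cC_2)$ exceed $e^{-P}$. Then
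\[
|\partial_{\dot y}(U_\sigma-U_{\sigma'})(y)|\le\ell^{-2}\|\dot y\| .
\]
\end{lemma}

\begin{proof}
Let $A$ be that core, and write $\nu,\nu'$ for the two measures. Terms $W_B$ with $B$ inside some $\hat A_a$ are constant, and we drop them. We replace the other $W_B$ by their Moreau envelopes, which are convex and $C^{1,1}$. All estimates below are uniform in this approximation. The final one only involves derivatives in a direction that vanishes on the blocks, so it passes to the limit by dominated convergence.

\emph{Step 1: The barriers.} The density of a soft coordinate under $\nu$ is $e^{-V_i^{\mathrm{bar}}}f$, with $f$ log-concave. Put $\delta_*=\frac12\theta^{-1/20}$. The hypothesis gives $f\ge e^{-2P}$ at a point with $\delta_i\ge\delta_*$. Normalization gives $f\le e^{P}$ at a point with $\delta_i\in[\delta_*/4,\delta_*/2]$, for either sign of $u_i$. By log-concavity,
\[
\nu(\delta_i\le t)\le\exp(CP-ct^{-100})\qquad\text{for }t\le\delta_*/4 .
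\]
We combine this with the concentration inequality. With probability at least $1-e^{-\ell}$, all $\delta_i\ge\ell^{-C}$, and $u$ lies within distance $\ell^C$ of some $\tilde u\in\cC_2$. Then at most $\ell^C$ lattice edges have $\delta_e(u)<\delta_e(\tilde u)/2$. The same holds for $\nu'$.

Couple $u\sim\nu$ and $u'\sim\nu'$ by the Brenier map, after identifying the two affine spaces by a translation. Put
\[
\mathsf d=u'-u,\qquad\mathsf g=\nabla\cH_\Omega(u')-\nabla\cH_\Omega(u),
\]
and let $a_i\ge\kappa$ be the average of $\kappa+V_i''$ between $u_i$ and $u_i'$. Since $\delta_i$ is concave, \eqref{typical} shows that outside an event of probability $2e^{-\ell}$,
\begin{equation}\label{abound}
\max_ia_i\le\ell^C,\qquad\sum_{\text{lattice edges }e\in5K}a_e^4\le CR^4+\ell^C
\end{equation}
for all cubes $K$ of side $R\ge\ell$ with $5K\subset O$. Every fixed moment of $|\mathsf d|$ and of $\max a_i$ is bounded by a power of $\ell_{k+1}$. Hence the exceptional event contributes at most $e^{-\ell/4}$ to the estimates below.

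\emph{Step 2: An identity.} With the distributional Hessians of the Brenier potentials, define
\[
\cM=\int D^2\varphi\,d\nu+\int D^2\varphi^*\,d\nu'-2\qquad\text{on }\cY,
\]
extended by zero to $\R^I$. The distributional Hessians dominate the Alexandrov Hessians, and $X+X^{-1}\ge2$ for positive matrices $X$. Hence $\cM\ge0$.

Let $\mathcal R$ be an affine map with linear part $\mathcal R_0$ that sends the affine space of $\mathsf d$ into $\cY$. Integrating by parts in $u$ under $\nu$, and in $u'$ under $\nu'$, gives
\begin{equation}\label{ibp}
\EE\langle\mathsf g,\mathcal R\mathsf d\rangle+\Tr(\mathcal R_0\cM)=0 .
\end{equation}
There are no boundary terms, as one sees by cutting off at large values of $\cH_\Omega$.

For a set $D$ of sites, put $\cE(D)=\sum_{i\in D}(\EE a_i\mathsf d_i^2+\cM_{ii})$. Let $\psi$ be a flow that vanishes on the remaining blocks in $\Omega$, and let $D$ be the $\rho$-neighborhood of its support. By \eqref{abound} and the Hessian bound for $\cH_\alpha$,
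\begin{equation}\label{test}
|\EE\langle\mathsf g,\psi\rangle|\le\big(\ell^C\cE(D)^{1/2}+e^{-\ell/4}\big)|\psi| .
\end{equation}

Take a point of $\cC_2$ in the affine space of $\nu$. Apply $-2$ times the cutoff of $10A$, and erase the result on the blocks outside $\hat A$. This gives a flow $\psi$ with $|\psi|\le\ell^C$ and $\mathsf d-\psi\in\cY$. By convexity of each term and \eqref{ibp},
\[
\cE(\Omega)\le\EE\langle\mathsf g,\mathsf d\rangle+\Tr\cM=\EE\langle\mathsf g,\psi\rangle .
\]
Together with \eqref{test}, this yields $\cE(\Omega)\le\ell^C$.

\emph{Step 3: Hole filling.} Let $K$ be concentric with $A$, of side $\ell^C\le R\le r/10$. Let $T=\chi+S$ be its cutoff, adapted to the blocks and, as a further generation, to the cubes $2A_a$. Then $(1-T)\mathsf d\in\cY$, and we use \eqref{ibp} with $\mathcal R=1-T$. The contributions are as follows.
\begin{itemize}
\item Each $W_B$ contributes a nonnegative amount, because $1-T$ is a nonnegative scalar on $B$. So does each $\cH_\alpha$ that avoids the shell $5K\setminus K$.
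\item The other $\cH_\alpha$ contribute at least $-C\Xi\log\rho\ \EE|\mathsf d|^2_{6K\setminus\frac12K}$.
\item The trace is at least $\sum_{i\notin5K}\cM_{ii}-\Xi\sum_{i\in5K\setminus K}\cM_{ii}$.
\item The diagonal terms give $\EE\sum_ia_i\big((1-\chi_i)\mathsf d_i^2-\mathsf d_i(S\mathsf d)_i\big)$.
\end{itemize}
On the event \eqref{abound}, H\"older's inequality and Lemma~\ref{cut}(c) give
\[
\sum_ia_i(S\mathsf d)_i^2\le CR\,\|S\mathsf d\|_{8/3}^2\le C\Xi^2|\mathsf d|_{5K\setminus K}^2 .
\]
Altogether, $\cE((5K)^c)\le\theta^{1/100}\cE(6K\setminus\frac12K)+e^{-\ell/4}$. Hence
\[
\cE((6K)^c)\le\big(1-\tfrac12\theta^{-1/100}\big)\,\cE((\tfrac12K)^c)+e^{-\ell/4}.
\]
We can iterate this $c\theta^{23/20}$ times. Outside the cube of side $r/100$ around $A$, we obtain $\cE\le\exp(-\theta^{11/10})$. This is smaller than any fixed power of $\ell^{-1}$.

\emph{Step 4: Conclusion.} Complete $\dot y$ by $\bar{\dot y}$, and apply $1-T$ with $R=r/10$. Erase the result on the blocks in $\Omega$ and on the cubes $2A_a$. We obtain a flow $\psi$ that equals $\dot y$ outside $\Omega$, vanishes on the cube of side $r/20$ around $A$, and satisfies $|\psi|\le\ell^2\|\dot y\|$. Translating the integration variable along $\psi$ gives $\partial_{\dot y}(U_{\sigma'}-U_\sigma)=\EE\langle\mathsf g,\psi\rangle$. Now use \eqref{test}.
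\end{proof}

\subsection{Completion of the Induction}\label{sec:complete}

\begin{proof}[Proof of Proposition~\ref{step}]
Define the even functions
\[
W_*=\max_\sigma U^{(2)}_\sigma-P,\qquad\overline W=\max(W,W_*).
\]
We claim that
\begin{equation}\label{convexW}
\overline W(y)-\frac\kappa2|\bar y|^2+\frac1{2\ell}\|y\|^2
\end{equation}
is convex. We may restrict to the interior of the convex set $\{W_*<\infty\}$, which changes only a null set. There all the functions are continuous.

On the open set $\{W>W_*\}$ we have $U_\sigma^{(2)}<U_\sigma+P$ for every $\sigma$, so Lemma~\ref{screen} applies. Along a line, $W''$ is the mean of $U_\sigma''$ minus the variance of $U_\sigma'$, with weights $e^{W-U_\sigma}$. There are at most $C\sqrt\theta$ cores, so the variance is at most $\ell^{-1}\|\dot y\|^2$. Hence \eqref{convexW} is locally convex on this set. At every other point it is touched from below by the convex function obtained by replacing $\overline W$ with $W_*$. This proves the claim.

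Declare the new block $B=2O$ a \emph{success} with probability $e^{W(y)-\overline W(y)}$, and a \emph{failure} otherwise. Record the outcome in the environment. In both cases, replace $u|_\Omega$ by $\bar y+u'$. Here $u'$ is an independent flow supported in $\Omega$, with density proportional to $e^{-\kappa|u'|^2/2}\one(|u'|\le1)$. The coordinates in $\Omega$ cease to be soft, so (S5) holds.

The old terms $\cH_\alpha$, $V_i$ and $W_{B'}$ that involved $\Omega$ have disappeared. After a success, we put
\[
W_B=\overline W(y)-\frac\kappa2|\bar y|^2+\frac1{2\ell}|u|_B^2\quad\text{if }|u|_\Omega-\bar y|\le1,\qquad W_B=\infty\quad\text{otherwise}.
\]
This is convex by the claim. After a failure, we put $W_B=0$ and move the resulting even function of $u|_B$ into $w$. Outside the new blocks we add $u_i^2/(2\ell)$ to $V_i$.

Let $\cD_{k+1}$ consist of the failed blocks and the $2\ell_{k+1}$-neighborhoods of the crowded boxes. Then (S1) and (S2) hold at stage $k+1$.

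It remains to prove (S4). Passing to a fixed fraction of $\cS$, we may assume that its boxes are far apart, and that either all are near crowded boxes or all meet failed blocks. By (S4) at stage $k$, the first event has probability at most
\[
\big(C\ell_{k+1}^4e^{-\theta^2}\big)^{\sqrt\theta\,|\cS|}\le e^{-\theta^{5/2}|\cS|/2}.
\]

A failure requires $W(y)<W_*(y)$. In that case, the conditional probability of $\cC_1$ is less than $\frac12$. Otherwise some $\sigma$ would satisfy $U^{(1)}_\sigma\le W+C\sqrt\theta$, and Lemma~\ref{flip} would give $W_*\le W$. By conditional independence, the second event therefore has probability at most $2^{|\cS|}$ times the probability that \eqref{typical}, with $t=1$, is violated near every box of $\cS$. By (S5), we can estimate this at stage $0$.

Given the field of stage $0$, coordinates were declared soft independently, with probability at most $e^{-V_i^{\mathrm{bar}}}$. So the first condition in \eqref{typical} fails at a given coordinate with conditional probability at most $e^{-c\theta^5}$. When it holds, the terms in the second condition are bounded by $\theta^{21}$, and they have bounded means. For large $C_1$, Hoeffding's inequality gives the failure probability $e^{-\ell}$ for a given box.

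If the third condition fails in $Q$, then $|u|^2_{\hat Q}\ge\frac12C_1^2\rho\ell^4$ at stage $0$. By the definition of the coordinates, $\sum_xM_x^2\ge cC_1^2\rho^2\ell^4$ on a cube of side $C\ell$ around $Q$. So, for large $C_1$, there is a large dyadic $h$ such that more than $\ell^4h^{-3}$ sites have $M_x\ge h\rho$.

Among these sites, $j=\lceil\ell^4h^{-3}\rho^{-5}\rceil$ are separated. They can be chosen in at most $(Ch^3\rho^5)^j$ ways, and $hj\ge\ell$. Thus \eqref{Mx} again gives the bound $e^{-\ell}$.

All three bounds multiply over distant boxes, and there are at most $\ell_{k+1}^5$ choices of coordinate or $k$-box near each. The probability in (S4) is therefore at most $e^{-c\theta^{5/2}|\cS|}$. Since $\theta_{k+1}^2=\theta^{12/5}$, the proof is complete.
\end{proof}

\section{Proof of the Main Results}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $k\ge0$ be the first index with $\ell_{k+1}>L$. By Propositions~\ref{start} and~\ref{step}, there is a model of stage $k$. Since $|\T|\le L^{15}$, (S4) gives
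\[
\PP(\cD_k\ne\emptyset)\le\exp(15\theta_k^{6/5}-\theta_k^2)\le\tfrac1{128}.
\]

Let $\mathsf w_\pm\in\Z^3$ be the total spatial winding numbers of the two colors. For $\alpha\in\{0,\pi\}^3$, the expectation of $e^{i\alpha\cdot\mathsf w_\pm}$ is a ratio of partition functions with periodic or antiperiodic boundary conditions. It is therefore nonnegative. Averaging over $\alpha$ gives $\PP(\mathsf w_\pm\in2\Z^3)\ge\frac18$. The two colors are independent. So, with probability at least $\frac1{128}$, both winding numbers are even and $\cD_k=\emptyset$.

On this event, every connected set of bad sites lies in a core of some generation. Hence all routes are homotopic to the excursions they replace, and
\[
[u]=\big(L(\mathsf w_+-\mathsf w_-),\,2\beta\big).
\]
The classes of the points of $\mathcal L$ form a coset of $2L\Z^3\times2\beta\Z$. On our event, this coset contains zero.

Fix an environment for which $\cD_k=\emptyset$ and the coset contains zero. By (S1), the conditional $\mathfrak m$-probability of a class $\varkappa$ is proportional to
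\[
\mathcal Z(\varkappa)=\int_{\{u\in\cX:\,[u]=\varkappa\}}e^{-\cH(u)}\,du .
\]
Let $u_\varkappa$ be the flow of least norm in the class $\varkappa\in\R^4$. By (R2) and the Cauchy--Schwarz inequality, $|\varkappa|^2\le CN\beta|u_\varkappa|^2$. By Pr\'ekopa's theorem, $e^{\kappa_k|u_\varkappa|^2/2}\mathcal Z(\varkappa)$ is log-concave. It is also even, so it is largest at zero. Thus
\[
\mathcal Z(\varkappa)\le e^{-c'|\varkappa|^2/(N\beta)}\mathcal Z(0).
\]

We sum over the classes with time component $2\beta$ and integrate over these environments. Class zero implies $N_+=N_-=N$. We obtain
\[
\tfrac1{128}\,Z(N+1)Z(N-1)\le C'(N\beta)^{3/2}\,e^{-c'\beta/N}\,Z(N)^2 .
\]
Now use $Z(N\pm1)\ge e^{-\beta E(N\pm1)}$, and \eqref{trace} for $M=N$. Since $\beta=N^3$,
\[
E(N+1)-2E(N)+E(N-1)\ge\frac{c'}N-\frac{C'\log N}{N^2}\ge\frac{c'}{2N}.
\]
As $N^{-1}=\lambda/(gL^3)$, this proves \eqref{eq:main}.
\end{proof}

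\begin{proof}[Proof of Corollary~\ref{cor}]
By Theorem~\ref{main}, $e(\rho)-\frac12c_*\lambda\rho^2$ is convex on the interval.

For the opposite bound, dilate the ground state by a factor $s\in[\frac12,2]$. On the torus of side $sL$, its energy per particle is
\[
f(s)=\frac1N\Big\langle-s^{-2}\sum_i\Delta_i+\lambda\sum_{i<j}v\big(s(x_i-x_j)\big)\Big\rangle .
\]
With the small cubes from Lemma~\ref{op}, the expected number of pairs at distance at most $2$ is bounded by $C\sum_q\langle N_q^2\rangle\le C(E(N)/\lambda+N)\le C\rho N$. So $f$, $f'$ and $f''$ are bounded by $Cg$.

At density $\rho s^{-3}$, the energy density is at most $\rho s^{-3}f(s)$, with equality at $s=1$. Letting $L\to\infty$ gives
\[
e(\rho+h)-2e(\rho)+e(\rho-h)\le C\lambda h^2\qquad\text{for }|h|\le\rho/2 .
\]
Thus $e$ is continuously differentiable and satisfies both bounds.

Finally, $\Delta E$ is increasing by Theorem~\ref{main}. With $m=\lfloor hL^3\rfloor$ and small $h>0$, we therefore have
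\[
\frac{E(N)-E(N-m)}m\le\Delta E(N)\le\frac{E(N+m)-E(N)}m .
\]
Letting first $L\to\infty$ and then $h\to0$ shows that $\Delta E(N)\to e'(\rho)$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AKM} S.~Adams, R.~Koteck\'y, and S.~M\"uller. Strict convexity of the surface tension for non-convex potentials. arXiv:1606.09541.
\bibitem{BS} M.~Biskup and H.~Spohn. Scaling limit for a class of gradient fields with nonconvex potentials. \emph{Ann. Probab.}, 39:224--251, 2011.
\bibitem{BL} S.~Bobkov and M.~Ledoux. From Brunn--Minkowski to Brascamp--Lieb and to logarithmic Sobolev inequalities. \emph{Geom. Funct. Anal.}, 10:1028--1052, 2000.
\bibitem{BLMP} L.~Bo\ss mann, N.~Leopold, D.~Mitrouskas, and S.~Petrat. A note on the binding energy for bosons in the mean-field limit. arXiv:2307.13115.
\bibitem{Bre} Y.~Brenier. Polar factorization and monotone rearrangement of vector-valued functions. \emph{Comm. Pure Appl. Math.}, 44:375--417, 1991.
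\bibitem{BCS} S.~Buchholz, C.~Cotar, and F.~Schweiger. Gradient Gibbs measures with non-convex potentials and the universality class of the Gaussian Free Field. arXiv:2608.14526.
\bibitem{DN} J.~Derezi\'nski and M.~Napi\'orkowski. Excitation spectrum of interacting bosons in the mean-field infinite-volume limit. arXiv:1305.3641.
\bibitem{DLN} S.~Di Marino, M.~Lewin, and L.~Nenna. Ground state energy is not always convex in the number of electrons. \emph{J. Phys. Chem. A}, 128, 2024.
\bibitem{ES} R.~G. Edwards and A.~D. Sokal. Generalization of the Fortuin--Kasteleyn--Swendsen--Wang representation and Monte Carlo algorithm. \emph{Phys. Rev. D}, 38:2009--2012, 1988.
\bibitem{FS} S.~Fournais and J.~P. Solovej. The energy of dilute Bose gases. \emph{Ann. of Math.}, 192:893--976, 2020.
\bibitem{FrS} J.~Fr\"ohlich and T.~Spencer. Absence of diffusion in the Anderson tight binding model for large disorder or low energy. \emph{Commun. Math. Phys.}, 88:151--184, 1983.
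\bibitem{Gin} J.~Ginibre. General formulation of Griffiths' inequalities. \emph{Commun. Math. Phys.}, 16:310--328, 1970.
\bibitem{McC} R.~J. McCann. A convexity principle for interacting gases. \emph{Adv. Math.}, 128:153--179, 1997.
\bibitem{Nam} P.~T. Nam. Binding energy of homogeneous Bose gases. \emph{Lett. Math. Phys.}, 108:141--159, 2018.
\bibitem{Nam22} P.~T. Nam. The ionization problem in quantum mechanics. arXiv:2206.15393.
\bibitem{Num} E.~Nummelin. A splitting technique for Harris recurrent Markov chains. \emph{Z. Wahrsch. Verw. Gebiete}, 43:309--318, 1978.
\bibitem{O1} OpenAI. Ground-state condensation in the dilute hard-sphere gas. Preprint, \texttt{github.com/openai/math}, 2026.
\bibitem{O2} OpenAI. Quantum depletion for fixed bounded repulsive potentials. Preprint, \texttt{github.com/openai/math}, 2026.
\bibitem{Pre} A.~Pr\'ekopa. On logarithmic concave measures and functions. \emph{Acta Sci. Math. (Szeged)}, 34:335--343, 1973.
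\bibitem{Rue} D.~Ruelle. \emph{Statistical Mechanics: Rigorous Results}. Benjamin, 1969.
\bibitem{Sei} R.~Seiringer. The excitation spectrum for weakly interacting bosons. \emph{Commun. Math. Phys.}, 306:565--578, 2011.
\bibitem{She} S.~Sheffield. Random surfaces. \emph{Ast\'erisque}, 304, 2005.
\bibitem{Wid} K.-O. Widman. H\"older continuity of solutions of elliptic systems. \emph{Manuscripta Math.}, 5:299--308, 1971.
\end{thebibliography}

\end{document}
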